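\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tx}{\tilde{\mathbf{x}}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\hb}{\hat{h}}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\dsum}{d_{\operatorname{sum}}}
\newcommand{\Rsum}{R_{\operatorname{sum}}}

\begin{document}

\title{Degrees of Freedom of Multi-pair Two-way Relay Networks With Fading}
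\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ pairs of $M$-antenna users that exchange messages over fading channels through relays having $N$ antennas in total.
Once $N\geq 2M$, two partners have no common signal direction at the relays, and the sum degrees of freedom (DoF) has been known only near the two ends of the range of $N/M$.
We show that fading restores alignment.
Time slots can be grouped so that the subspace spanned by each pair stays fixed while the channels of the two partners move inside it.
A block Markov scheme built on such groups achieves $4KMN/(2KM+N)$ DoF for every $N\leq 2KM$, even if each relay has one antenna.
An upper bound based on the Brascamp--Lieb inequality shows that this is optimal, even for one $N$-antenna relay and adaptive users, whenever $2M$ divides $N$ or $(N/M-K)^2\leq K^2-4K$.
For single-antenna users the sum DoF is thereby determined for all $2\leq N\leq 2K-2$.
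In particular, the two-way $2$-$2$-$2$ network has exactly $8/3$ DoF.
\end{abstract}

\section{Introduction}
A relay between two users can carry twice its one-way traffic: it forwards the sum of the two signals and each user removes its own part \cite{Rankov:07}.
How much of this gain survives when many pairs share the relays is a basic open problem for multi-flow networks.
Suppose that there are $K$ pairs, that each user has $M$ antennas, and that the relays have $N$ antennas in total.
Treating the messages as one-way traffic gives $\min\{2KM,N\}$ degrees of freedom (DoF) \cite{Shomorony:14}, whereas the cut-set bound is $\min\{2KM,2N\}$.

For one relay, signal space alignment \cite{Lee:10,Tian:14} lets two partners arrive along a common direction, which is possible if $N<2M$.
Liu and Tao \cite{Liu:15} generalized this technique and tightened the cut-set bound.
Their bounds meet for $N/M\leq 2+2/K$ and for $N/M\geq 2K-2$, and to our knowledge the range in between has remained open.
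Less is known for separate relays, for which achievable schemes are given in \cite{Rankov:07,Wang:16}.
Even for two pairs and two relays, all with one antenna, the work in \cite{Ashraphijuo:17} proved an upper bound of $8/3$ but attained it for generic channels only with caches at the relays.

Our starting point is an idea of Jeon and Chung \cite{Jeon:09} for one-way finite-field networks.
Under fading, a node may hold a symbol until a channel instance occurs that stands in a prescribed algebraic relation to an earlier one.
They take the second hop to be the inverse of the first.
Related pairings align interference \cite{Nazer:12} and create integer channels \cite{Niesen:13}.
Two-way traffic calls for a different relation.
Let $\bh_1$ and $\bh_2$ be the channel vectors of two single-antenna partners, and wait for a slot in which $\bh_1$ has become $\bh_1+\epsilon\bh_2$ and nothing else has changed.
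Every user repeats its symbol, except that user $2$ adds $\epsilon q_2$.
If $p_1$ is the symbol of user $1$, the two received vectors differ by $\epsilon\bh_2(p_1+q_2)$.
The partners are now aligned, the other pairs have disappeared, and each relay antenna can form its entry of the difference alone.

From this observation and its downlink counterpart we obtain
\begin{equation}
\dsum=\frac{4KMN}{2KM+N}
\label{EQ:main}
\end{equation}
for $2M\leq N\leq 2KM$, under the conditions of Lemma \ref{LEM:balanced}.
The value does not depend on how the $N$ antennas are divided among the relays.
The conditions cover the range left open in \cite{Liu:15} except for two intervals of $N/M$ at its ends, of lengths about $4/K^2$ and $2/K$ for large $K$.
For $M=1$ they cover all of it.
The scheme needs fading, and we make no claim for constant channels.

\section{System Model}
\subsection{Two-way Relay Networks}
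There are $2K$ users, and users $2k-1$ and $2k$ form the $k$-th pair.
Each user has $M$ antennas, so the users have $U=2KM$ antennas in total.
The $N$ relay antennas are divided in an arbitrary way among one or more relays.
All nodes are full-duplex, and there are no links between two users or between two relays.
At time $t$,
\begin{align}
\by_R[t]&=\bH[t]\bx[t]+\bz_R[t],\\
\by[t]&=\bG[t]\bx_R[t]+\bz[t],
\end{align}
where $\bx[t],\by[t]\in\mathbb{C}^U$ collect the inputs and outputs of the users and $\bx_R[t],\by_R[t]\in\mathbb{C}^N$ those of the relays.
The noise entries are independent $\mathcal{CN}(0,1)$ variables, independent of the channels.
The pairs $(\bH[t],\bG[t])$ are i.i.d.\ over time.
Each of $\bH[t]$ and $\bG[t]$ has a density and a finite second moment.
They may depend on each other, so reciprocal channels are included.
At time $t$ all nodes know the channels up to and including time $t$.

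\subsection{Problem Statement}
Let $\jb$ be the partner of user $j$.
User $j$ has a message $W_j$ for user $\jb$, uniform on $2^{nR_j}$ values and independent of everything else.
A code of length $n$ is specified as follows, where every function may also use the known channels.
\begin{itemize}
\item (Encoding) The input $\bx_j[t]$ of user $j$ is a function of $W_j$ and of its own outputs before time $t$.
\item (Relaying) The input of a relay at time $t$ is a function of its own outputs before time $t$.
\item (Decoding) User $j$ estimates $W_{\jb}$ from $W_j$ and its own $n$ outputs.
\end{itemize}
The expected power of each node, averaged over time, is at most $P$.
The sum capacity $C_{\operatorname{sum}}(P)$ is the supremum of $\Rsum=\sum_jR_j$ over rates attainable with vanishing error probability.
The sum DoF is $\dsum=\lim_{P\to\infty}C_{\operatorname{sum}}(P)/\log P$.
Upper and lower bounds on $\dsum$ refer to the limit superior and the limit inferior, respectively.

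\subsection{Notations}
We write $\theta=N/U$.
For $\bv\in\mathbb{C}^U$, let $\pi_k\bv\in\mathbb{C}^{2M}$ consist of the entries that belong to pair $k$.
Let $\bH_k$ be the corresponding $N\times 2M$ block of $\bH$, and let $E_k$ be its column space.
For a complex random vector $\bv$ with $m$ entries, put $\hb(\bv)=h(\bv)-m\log\pi e$, and likewise for conditional differential entropy.
Terms written as $O(1)$ are bounded uniformly in $n$ and $P\geq2$.

\section{Upper Bound} \label{sec:converse}
The bound applies when no subspace at the relays contains more than its share of the spaces $E_k$.

\begin{definition}
A network with $2M\leq N\leq U$ is called balanced if, for almost every $\bH$, every subspace $D\subseteq\mathbb{C}^N$ satisfies
\begin{equation}
\theta\sum_{k=1}^K\dim(D\cap E_k)\leq\dim D.
\label{EQ:balanced}
\end{equation}
\end{definition}

\begin{lemma} \label{LEM:balanced}
A network with $2M\leq N\leq U$ is balanced in each of the following cases.
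\begin{itemize}
\item[(a)] $2M$ divides $N$.
\item[(b)] $(N/M-K)^2\leq K^2-4K$.
\item[(c)] $M=1$ and $N\leq 2K-2$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Put $m=2M$, $\beta=\dim D$, and $\alpha_k=\dim(D\cap E_k)$.
We may assume $0<\beta<N$.

(a) Almost surely any $N/m$ of the spaces $E_k$ are independent, so their $\alpha_k$ add up to at most $\beta$.
Averaging over all such choices gives (\ref{EQ:balanced}).

(b) We use a standard dimension count (cf.\ \cite{Schofield:92}).
The $m$-dimensional subspaces that meet a fixed $D$ in dimension exactly $\alpha$ form, if there are any, a variety of dimension $\alpha(\beta-\alpha)+(m-\alpha)(N-m)$.
Its codimension in the Grassmannian is $\alpha(N-m-\beta+\alpha)$.
Since $D$ itself ranges over a variety of dimension $\beta(N-\beta)$, for almost every $\bH$ all $D$ satisfy
\begin{equation}
\sum_{k=1}^K\alpha_k(N-m-\beta+\alpha_k)\leq\beta(N-\beta).
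\label{EQ:count}
\end{equation}
Let $\alpha$ be the mean of the $\alpha_k$.
By convexity, (\ref{EQ:count}) implies
\begin{equation*}
K\,\frac{\alpha}{\beta}\Big(1-\frac{m-\alpha}{N-\beta}\Big)\leq1.
\end{equation*}
If (\ref{EQ:balanced}) fails, then $\alpha/\beta>m/N$ and hence $(m-\alpha)/(N-\beta)<m/N$.
This gives $Km(N-m)<N^2$, which is the negation of (b).

(c) Even $N$ is covered by (a).
For $M=1$, condition (b) reads $N(2K-N)\geq4K$, and it holds for all $3\leq N\leq2K-3$ if $K\geq5$.
The cases $(K,N)=(3,3),(4,3),(4,5)$ remain.
For $N=3$ and $\beta=1,2$, inequality (\ref{EQ:count}) bounds $\sum_k\alpha_k$ by $2$ and $K+1$.
For $(K,N)=(4,5)$ and $\beta=1,2,3,4$, it gives the bounds $1,3,4,6$.
Each of these is at most $2K\beta/N$.
\end{IEEEproof}

We need the following form of the Brascamp--Lieb inequality \cite{Bennett:08,Carlen:09}.
Let $B_j:\mathbb{R}^m\to\mathbb{R}^{m_j}$ be surjective linear maps and let $c_j\geq0$.
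Suppose that $\sum_jc_jm_j=m$ and that $\dim V\leq\sum_jc_j\dim B_jV$ for all subspaces $V$.
Then $h(\bv)-\sum_jc_jh(B_j\bv)$ is bounded above over all $\bv$ with finite variance and finite entropies.
The supremum can be taken over Gaussian $\bv$, so it is a measurable function of the maps.

\begin{lemma} \label{LEM:BL}
In a balanced network there is a measurable function $\kappa(\bH)$, finite for almost every $\bH$, such that
\begin{equation}
\hb(\bv)\leq(1-\theta)\sum_{k=1}^K\hb(\pi_k\bv)+\hb(\bH\bv)+\kappa(\bH)
\label{EQ:BL}
\end{equation}
for all random $\bv\in\mathbb{C}^U$ with finite variance and finite entropies.
\end{lemma}
\begin{IEEEproof}
Fix $\bH$ of rank $N$ that has injective blocks $\bH_k$ and satisfies (\ref{EQ:balanced}).
The scaling condition is $(1-\theta)U+N=U$.
It remains to show that
\begin{equation*}
\Phi(V)=(1-\theta)\sum_k\dim\pi_kV+\dim\bH V-\dim V
\end{equation*}
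is nonnegative.
First let $V$ be a complex subspace, and put $V_0=V\cap\ker\bH$, $s=\sum_k\dim\pi_kV_0$, and $D=\sum_k\bH_k\pi_kV_0$.
The map $\bH$ sends $\bigoplus_k\pi_kV_0$ onto $D$ and vanishes on $V_0$, so $\dim D\leq s-\dim V_0$.
Also $D\cap E_k\supseteq\bH_k\pi_kV_0$, so (\ref{EQ:balanced}) gives $\theta s\leq\dim D$.
Hence $\dim V-\dim\bH V=\dim V_0\leq(1-\theta)s$, and $\Phi(V)\geq0$.

Now let $V$ be a real subspace, use real dimensions, and put $V'=\sqrt{-1}\,V$.
Since $\Phi$ is submodular and $\Phi(V')=\Phi(V)$, we have $2\Phi(V)\geq\Phi(V+V')+\Phi(V\cap V')$.
The two subspaces on the right are complex, so $\Phi(V)\geq0$.
\end{IEEEproof}

\begin{theorem} \label{THM:upper}
In a balanced network, for any division of the relay antennas,
\begin{equation}
\dsum\leq\frac{2NU}{U+N}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\tx[t]=\bx[t]+\bz'[t]$, where $\bz'[t]$ is an auxiliary noise with independent $\mathcal{CN}(0,1)$ entries.
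Let $S_0$ consist of all channel matrices and all downlink noises, and define
\begin{equation*}
S=(S_0,\by_R^n),\qquad S_t=(S_0,\by_R^t,\tx^t).
\end{equation*}
Let $W$ be the tuple of all messages, and let $W_{-j}$ omit $W_j$.
The outputs of the users up to time $t$ are determined by $(S_0,\by_R^{t-1})$.
Hence $\bx_j[t]$ is a function of $(W_j,S_0,\by_R^{t-1})$, and Fano's inequality gives
\begin{equation}
H(W_j|W_{\jb},S)=o(n).
\label{EQ:fano}
\end{equation}

\emph{Step 1.}
We first show that $S_n$ reveals nearly all of $W$, by a dependence balance argument in the spirit of \cite{Hekstra:89}.
By (\ref{EQ:fano}) and the chain rule,
\begin{align*}
nR_j-o(n)\leq{}&\sum_tI(W_j;\tx[t]\,|\,W_{-j},S_{t-1})\\
&+\sum_tI(W_j;\by_R[t]\,|\,W_{-j},S_{t-1},\tx[t]).
\end{align*}
Since $\by_R[t]-\bH[t]\tx[t]=\bz_R[t]-\bH[t]\bz'[t]$, each term of the second sum is at most $\mathbb{E}\log\det(\bI+\bH\bH^\dagger)=O(1)$.
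Given $(W_{-j},S_{t-1})$, the inputs of the other users at time $t$ are known.
A term of the first sum therefore equals $\hb(\tx_j[t]|W_{-j},S_{t-1})$, and it is at most $\hb(\tx_j[t]\,|\,\tx_1[t],\dots,\tx_{j-1}[t],S_{t-1})$.
Summing over $j$ gives $\hb(\tx[t]|S_{t-1})=I(W;\tx[t]|S_{t-1})$.
Thus
\begin{equation}
n\Rsum\leq I(W;S_n)+nO(1)+o(n).
\label{EQ:step1}
\end{equation}

\emph{Step 2.}
Because $\bx^n$ is a function of $(W,S)$,
\begin{equation}
I(W;S_n)=I(W;\by_R^n|S_0)+\hb(\tx^n|S).
\label{EQ:step2}
\end{equation}
Put $P_t=\mathbb{E}(\|\bx[t]\|^2\,|\,\bH[t])$, so that $\sum_t\mathbb{E}P_t\leq2KnP$.
The first term in (\ref{EQ:step2}) is at most
\begin{equation}
N\sum_t\mathbb{E}\log(1+\|\bH[t]\|^2P_t)\leq n(N\log P+O(1)),
\label{EQ:relay}
\end{equation}
where we used $1+ab\leq(1+a)(1+b)$ and Jensen's inequality.

\emph{Step 3.}
Fix $\eta\in(0,1)$.
Choose $C$ such that the set $\mathcal{G}$ of matrices with $\kappa(\bH)+\log\det(\bI+\bH\bH^\dagger)\leq C$ has probability at least $1-\eta$.
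If $\bH[t]\in\mathcal{G}$, apply (\ref{EQ:BL}) to the law of $\tx[t]$ given $(S,\tx^{t-1})$.
As $S$ contains $\by_R[t]$, for each value $\bH$ of $\bH[t]$ the term $\hb(\bH\tx[t]\,|\,S,\tx^{t-1})$ is at most $\log\det(\bI+\bH\bH^\dagger)$.
If $\bH[t]\notin\mathcal{G}$, use subadditivity over the pairs, together with the bound $U\log(1+P_t)$ on the remaining term $\theta\sum_k\hb(\pi_k\tx[t]\,|\,S,\tx^{t-1})$.
By Jensen's inequality, these remaining terms add up to at most $n\eta U\log(1+2KP/\eta)$.
The chain rule now yields
\begin{align}
\hb(\tx^n|S)\leq{}&(1-\theta)\sum_k\hb(\pi_k\tx^n|S)\nonumber\\
&+n(\eta U\log P+O(1)).
\label{EQ:step3}
\end{align}

\emph{Step 4.}
The inputs of pair $k$ are functions of its two messages and $S$.
By (\ref{EQ:fano}), either message determines the other given $S$.
Therefore
\begin{align}
\hb(\pi_k\tx^n|S)&\leq H(W_{2k-1},W_{2k}|S)\nonumber\\
&\leq\tfrac{n}{2}(R_{2k-1}+R_{2k})+o(n).
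\label{EQ:step4}
\end{align}
Combining (\ref{EQ:step1})--(\ref{EQ:step4}) and letting $n\to\infty$, we get
\begin{equation*}
\tfrac{1+\theta}{2}\Rsum\leq(N+\eta U)\log P+O(1).
\end{equation*}
Let $P\to\infty$ and then $\eta\to0$.
\end{IEEEproof}

In case (a) the bound also follows from genie arguments of the kind used in \cite{Liu:15,Ashraphijuo:17}.
Lemma \ref{LEM:BL} is what allows us to treat the other antenna ratios.

\section{Transmission Scheme} \label{sec:scheme}
We treat each user antenna as a separate user and each relay antenna as a separate relay.
The $m$-th antennas of two partners are paired with each other, and $\ib$ denotes the partner of antenna $i\in\{1,\dots,U\}$.
We assume $N\leq U$, since extra relay antennas can be switched off.
Let $\bh_i$ be the $i$-th column of $\bH$ and $\bg_i$ the $i$-th row of $\bG$.
The algebra below ignores noise and assumes exact matching.
Both effects are accounted for in Section \ref{sec:rate}.

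\subsection{Two-way $2$-$2$-$2$ Networks}
Let $K=N=2$ and $M=1$, and give user $i$ two symbols $p_i$ and $q_i$.
We use three uplink slots.
In the first, the channel is $[\bh_1,\bh_2,\bh_3,\bh_4]$ and user $i$ sends $p_i$.
In the second, the channel is $[\bh_1+\epsilon\bh_2,\bh_2+\epsilon\bh_1,\bh_3,\bh_4]$ and the inputs are $(p_1+\epsilon q_1,p_2+\epsilon q_2,p_3,p_4)$.
Subtracting the first output from the second and dividing by $\epsilon$ gives
\begin{equation*}
\bw=\bh_2f_1+\bh_1f_2,\qquad f_i=p_i+q_{\ib}+\epsilon q_i.
\end{equation*}
The third slot does the same for the other pair and yields a vector $\bw'$.

On the downlink, the relays send $\bw+\bw'$ through a channel with rows $\bg_1,\dots,\bg_4$.
They send $\bw$ when the first two rows have become $\bg_1+\epsilon\bg_2$ and $\bg_2+\epsilon\bg_1$, and $\bw'$ when the last two rows have changed in the same way.
User $1$ subtracts its first output from the sum of the other two and obtains $\epsilon\bg_2\bw$.
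Its second output then gives $\bg_1\bw$.
User $2$ obtains the same two numbers.
If the matrix with rows $\bg_2,\bg_1$ is the inverse of $[\bh_2,\bh_1]$, which is the pairing of \cite{Jeon:09}, these numbers are $f_1$ and $f_2$.
From them each partner finds both symbols of the other.
Thus eight symbols are delivered in three slots.

For small $\epsilon$, the perturbed channels are almost as likely as the original ones.
The inverse of an uplink matrix, however, need not be distributed like a downlink matrix.
The general scheme removes this difficulty by interpolation.

\subsection{General Networks}
\subsubsection{Block Markov structure and matching}
Time is divided into blocks, and what the relays receive in one block is forwarded in the next.
The resulting loss of one block is negligible.
Each block consists of $U+N$ phases of $n_B$ slots.
Within a phase, slots are assigned to a list of target matrices as follows.

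\begin{lemma} \label{LEM:matching}
Let $n_B$ channel matrices be i.i.d.\ with law $\mu$.
Let $n_B$ targets be i.i.d.\ with law $\nu$, independent of the channels and known in advance.
For every $\delta>0$ there is a causal rule that assigns distinct slots to targets, each slot being within distance $\delta$ of its target.
As $n_B\to\infty$, the expected fraction of targets without a slot is at most $d_{\operatorname{TV}}(\mu,\nu)+o(1)$, where $d_{\operatorname{TV}}$ is the total variation distance.
\end{lemma}
\begin{IEEEproof}
Partition the matrix space into cubes of diameter $\delta$.
Assign each slot to the first unserved target in its cube, if there is one.
The number served in a cube $Q$ is the smaller of the number of slots and the number of targets in $Q$.
By the law of large numbers and Fatou's lemma, the expected served fraction is asymptotically at least $\sum_Q\min\{\mu(Q),\nu(Q)\}\geq1-d_{\operatorname{TV}}(\mu,\nu)$.
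\end{IEEEproof}

\subsubsection{Construction of rounds}
For $b\in\{1,\dots,U\}$, let $\mathcal{I}_b=\{b,\dots,b+N-1\}$ with indices modulo $U$.
Every antenna lies in exactly $N$ of these sets.
Let $\bgam_b=[1,b,\dots,b^{N-1}]^T$, with entries $\gamma_{c,b}$.
Any $N$ of these vectors are linearly independent.
For $0<\epsilon<1$ define
\begin{equation}
\bT_b=\bI+\epsilon\sum_{i\in\mathcal{I}_b}\mathbf{e}_{\ib}\,\mathbf{e}_i^T,
\end{equation}
where $\mathbf{e}_i$ is the $i$-th unit vector of $\mathbb{C}^U$.

A block has $n_B$ rounds.
Each round has nominal matrices $\bH$ and $\bG$, which are drawn in advance and independently from the uplink and downlink laws.
The round uses one slot from each phase in each direction.
In the first $N$ phases the targets are $\bH$ and $\bG$, and we call these the base slots.
In phase $N+b$ the targets are $\bH\bT_b$ and $\bT_b^T\bG$, and we call this slot $b$.

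For a given round, let $\bA_b$ be the $N\times N$ matrix with columns $\bh_{\ib}$, $i\in\mathcal{I}_b$.
Let $\bA'_b$ be the inverse of the matrix with rows $\bg_{\ib}$, $i\in\mathcal{I}_b$, taken in the same order.

\subsubsection{Uplink}
In each round, antenna $i$ has a symbol $p_{i,b}$ for each $b$ with $i\in\mathcal{I}_b$ and a symbol $q_{i,b}$ for each $b$ with $\ib\in\mathcal{I}_b$.
This makes $2N$ symbols.
We put $q_{i,b}=0$ if $\ib\notin\mathcal{I}_b$.
For $i\in\mathcal{I}_b$ define
\begin{equation}
f_{i,b}=p_{i,b}+q_{\ib,b}+\epsilon q_{i,b},
\label{EQ:f}
\end{equation}
and let $\mathbf{f}_b=(f_{i,b})_{i\in\mathcal{I}_b}$.

\begin{lemma} \label{LEM:uplink}
With the $U+N$ uplink slots of a round, relay antenna $r$ can obtain the $r$-th entry of $\bA_b\mathbf{f}_b$ for every $b$, using its own outputs only.
\end{lemma}
\begin{IEEEproof}
Antenna $i$ computes the vector $\mathbf{u}_i\in\mathbb{C}^N$ that satisfies $\mathbf{u}_i^T\bgam_b=p_{i,b}$ for the $N$ indices $b$ with $i\in\mathcal{I}_b$.
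It sends the $c$-th entry of $\mathbf{u}_i$ in base slot $c$, and $x_{i,b}=\mathbf{u}_i^T\bgam_b+\epsilon q_{i,b}$ in slot $b$.
Let $\by_c^0$ and $\by_b$ be the outputs of the relays in these slots.
Then
\begin{align*}
\by_b-\sum_c\gamma_{c,b}\,\by_c^0
&=\epsilon\sum_{i=1}^U\bh_iq_{i,b}+\epsilon\sum_{i\in\mathcal{I}_b}\bh_{\ib}\,x_{i,b}\\
&=\epsilon\sum_{i\in\mathcal{I}_b}\bh_{\ib}\,(q_{\ib,b}+x_{i,b})=\epsilon\bA_b\mathbf{f}_b.
\end{align*}
The left side is computed entry by entry.
\end{IEEEproof}

\subsubsection{Downlink}
The downlink is the transpose of this construction.
For $N=2$ it carries $2K/(K+1)$ common streams per slot when $M=1$, the value known for the compound broadcast channel \cite{Gou:11}.

\begin{lemma} \label{LEM:downlink}
Suppose that relay antenna $r$ holds the $r$-th entries of vectors $\bw_1,\dots,\bw_U\in\mathbb{C}^N$.
With the $U+N$ downlink slots of a round, for every $b$ and every $i\in\mathcal{I}_b$, both antenna $i$ and antenna $\ib$ can obtain $\bg_{\ib}\bw_b$.
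\end{lemma}
\begin{IEEEproof}
The relays send $\bw_b$ in slot $b$ and $\sum_b\gamma_{c,b}\bw_b$ in base slot $c$.
Antenna $i$ receives $y_{i,c}^0=\sum_b\gamma_{c,b}\,\bg_i\bw_b$ in base slot $c$.
In slot $b$ it receives
\begin{equation}
y_{i,b}=\bg_i\bw_b+\epsilon\,1_{\{i\in\mathcal{I}_b\}}\,\bg_{\ib}\bw_b.
\label{EQ:down}
\end{equation}
Hence, for $c=1,\dots,N$,
\begin{equation*}
\sum_b\gamma_{c,b}\,y_{i,b}-y_{i,c}^0=\epsilon\sum_{b:\,i\in\mathcal{I}_b}\gamma_{c,b}\,\bg_{\ib}\bw_b.
\end{equation*}
These are $N$ independent equations in $N$ unknowns, so antenna $i$ finds $\bg_{\ib}\bw_b$ whenever $i\in\mathcal{I}_b$.
By (\ref{EQ:down}) it then finds $\bg_i\bw_b$ for every $b$.
Applied to antenna $\ib$, the last statement gives the remaining claim.
\end{IEEEproof}

\subsubsection{Encoding, relaying, and decoding over a frame}
The relays receive $\bA_b\mathbf{f}_b$ but would like to send $\bA'_b\mathbf{f}_b$.
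We bridge the two by the aligned network diagonalization of \cite{Shomorony:14}, which rests on the monomial construction of \cite{Cadambe:08}.

Fix $L\geq2$.
Let $\mathcal{P}_L$ be the space of polynomials in the $N^2$ entries of a matrix $\bA$ whose degree in each entry is less than $L$.
Its dimension is $J=L^{N^2}$.
A frame consists of $J$ consecutive rounds, and $n_B$ is a multiple of $J$.

For each $b$, evaluate the monomials of $\mathcal{P}_L$ at the $J$ matrices $\bA_b$ of a frame, and also at its $J$ matrices $\bA'_b$.
This gives two $J\times J$ interpolation matrices.
Their determinants are nonzero polynomials in the evaluation points, because distinct monomials are linearly independent functions.
The points are independent and have densities, so both matrices are invertible almost surely.
A frame is operated as follows.

\begin{itemize}
\item (Encoding)
The data are the coefficients of polynomials $p_{i,b}(\cdot),q_{i,b}(\cdot)\in\mathcal{P}_{L-1}$, with the same index sets as before.
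Define polynomials $f_{i,b}(\cdot)$ by (\ref{EQ:f}).
In each round, the users apply Lemma \ref{LEM:uplink} to the values $p_{i,b}(\bA_b)$ and $q_{i,b}(\bA_b)$.
\item (Relaying)
The $r$-th entry of $\bw_b(\bA)=\bA\mathbf{f}_b(\bA)$ belongs to $\mathcal{P}_L$.
Relay antenna $r$ has its values at $J$ points and recovers it by interpolation.
In each downlink round, the relays apply Lemma \ref{LEM:downlink} to the vectors $\bw_b(\bA'_b)$.
\item (Decoding)
By the definition of $\bA'_b$, we have $\bg_{\ib}\bw_b(\bA'_b)=f_{i,b}(\bA'_b)$.
Both $i$ and $\ib$ therefore recover $f_{i,b}(\cdot)$ by interpolation.
For $i\in\mathcal{I}_b$, antenna $i$ computes $q_{\ib,b}=f_{i,b}-p_{i,b}-\epsilon q_{i,b}$.
For $\ib\in\mathcal{I}_b$, it then computes $p_{\ib,b}=f_{\ib,b}-q_{i,b}-\epsilon q_{\ib,b}$.
\end{itemize}
Thus each antenna delivers $2N(L-1)^{N^2}$ symbols in a frame of $J(U+N)$ slots.

\section{Achievable Degrees of Freedom} \label{sec:rate}
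\begin{theorem} \label{THM:lower}
For all $K$, $M$, $N$ and any division of the relay antennas,
\begin{equation}
\dsum\geq\min\Big\{U,\frac{2NU}{U+N}\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
We may assume $N\leq U$.
Fix $L\geq2$ and $\eta\in(0,1)$.
A density changes continuously in $L^1$ under an invertible linear change of variables.
Hence we can choose $\epsilon$ such that, for every $b$, the laws of $\bH\bT_b$ and $\bT_b^T\bG$ are within total variation $\eta/(8J(U+N))$ of the laws of $\bH$ and $\bG$.

Call a frame regular if its nominal matrices, its matrices $\bA'_b$, and the inverses of its interpolation matrices all have norm at most $C$.
Choose $C$ such that a frame is regular with probability at least $1-\eta/2$.
Neither $\epsilon$ nor $C$ depends on $P$.

Apply Lemma \ref{LEM:matching} with $\delta=P^{-1/2}$ to every phase in both directions.
Call a frame good if it is regular and all its $2J(U+N)$ targets are served.
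By the union bound, the expected fraction of frames that are not good is at most $\eta/2+\eta/4+o(1)$, and so at most $\eta$ for large $n_B$.
Fix a list of nominal matrices for which this holds.
Nobody transmits in unassigned slots or for irregular frames, and the relays drop a frame if one of its uplink targets was not served.
At decoding time all nodes know which frames are good.

Let the data symbols be independent and uniform on the disk of radius $\sqrt{P/C_1}$.
Within a regular frame, every operation of Section \ref{sec:scheme} is linear, with norm bounded independently of $P$ and $n_B$.
For a sufficiently large constant $C_1$, the users therefore meet the power constraint for all values of the data.
The difference between a channel and its target has norm at most $P^{-1/2}$, so it adds a term of bounded mean square to each uplink output.
The input of a relay is then a bounded combination of data symbols plus a term of bounded mean square.
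It meets the power constraint for large $C_1$ and $P$, and the downlink mismatch again has bounded mean square.
Consequently, given the channels, every data symbol of a good frame is estimated by the partner with mean square error at most a constant $C_2$.

The data are independent of the channels, and a symbol has differential entropy $\log(\pi P/C_1)$.
Gaussian errors have the largest entropy for a given mean square.
So, given the channels, the mutual information between the data of one antenna in a block and their estimates is at least
\begin{equation*}
(1-\eta)\,\frac{n_B}{J}\,2N(L-1)^{N^2}\log\frac{P}{eC_1C_2}.
\end{equation*}
The data of a block use the uplink channels of that block and the downlink channels of the next.
The even blocks therefore form a memoryless channel, and so do the odd blocks.
Independent random outer codes on these channels achieve the above mutual information for all antennas simultaneously.
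Dividing by the block length $n_B(U+N)$ and summing over the $U$ antennas gives
\begin{equation*}
\dsum\geq(1-\eta)\Big(1-\frac1L\Big)^{N^2}\frac{2NU}{U+N}.
\end{equation*}
Letting $\eta\to0$ and $L\to\infty$ completes the proof.
\end{IEEEproof}

The expressions in Theorems \ref{THM:upper} and \ref{THM:lower} agree for $N\leq U$.
Together with Lemma \ref{LEM:balanced}, this gives the main result.

\begin{corollary} \label{CO:main}
Let $2M\leq N\leq2KM$, and suppose that $2M$ divides $N$ or that $(N/M-K)^2\leq K^2-4K$.
Then, for any division of the relay antennas,
\begin{equation}
\dsum=\frac{4KMN}{2KM+N}.
\end{equation}
\end{corollary}

In these networks neither cooperation among the relays nor adaptation at the users increases the sum DoF.
For single-antenna users no arithmetic condition is needed.

\begin{corollary} \label{CO:siso}
Let $M=1$.
For any division of the relay antennas,
\begin{equation}
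\dsum=\begin{cases}
\dfrac{4KN}{2K+N},&2\leq N\leq2K-2,\\[6pt]
2K,&N\geq2K.
\end{cases}
\end{equation}
In particular, the two-way $K$-$K$-$K$ network with $K\geq2$ has $4K/3$ DoF.
\end{corollary}
\begin{IEEEproof}
The first case follows from Theorems \ref{THM:upper} and \ref{THM:lower} and Lemma \ref{LEM:balanced}(c).
In the second, Theorem \ref{THM:lower} gives $2K$, and a single-antenna user cannot send more than one DoF.
\end{IEEEproof}

\begin{remark}
Suppose that every two of the $2K$ users exchange messages, as in the Y channel \cite{Lee:10}.
Time sharing among perfect matchings shows that the bound of Theorem \ref{THM:lower} still holds.
Since the sum DoF is at most $2N$ \cite{Tian:14}, it tends to $2N$ as $K\to\infty$ for all fixed $M$ and $N$.
\end{remark}

\begin{remark}
We do not determine $\dsum$ for networks that are not balanced, and (\ref{EQ:main}) is then not optimal in general.
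For example, a single relay with $N=2K-1$ antennas gives $2K$ DoF to single-antenna users \cite{Liu:15}.
With $2K-1$ separate relays we only know that $\dsum$ lies between $2K\frac{4K-2}{4K-1}$ and $2K$.
For every $N\leq U$, Theorem \ref{THM:upper} remains valid with $N$ replaced by $2M\lceil N/(2M)\rceil$, since additional antennas cannot hurt.
\end{remark}

\end{document}
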